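\documentclass{article}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}
\newenvironment{question}{\begin{trivlist}\item[]{\bf Question} }{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\H{{\mathrm H}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\IH{{\mathrm{IH}}}
\def\IC{{\mathrm{IC}}}
\def\Gr{{\mathrm{Gr}}}
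\def\Nm{{\mathrm{Nm}}}
\def\Tr{{\mathrm{Tr}}}
\def\gl{{\mathfrak{gl}}}
\def\kk{{\mathbf k}}

\begin{document}

\title{Macdonald and G{\"o}ttsche formulas for Prym fibrations\footnote{2020 {\em Mathematics Subject Classification.\/} 14C05, 14D06, 14H40, 14J42.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Macdonald formula for compactified Prym varieties of branched double covers. We use it to compute, in an explicit range, the intersection cohomology and the perverse filtration of K3-del Pezzo systems and of $\mathrm{Sp}$-Hitchin systems of arbitrarily large dimension.
\end{abstract}

\section{Introduction}

A K3 double cover $S\rightarrow T$ of a del Pezzo surface, together with a linear system of curves in $T$, determines a Lagrangian fibration by Prym varieties. The construction is due to Markushevich and Tikhomirov~\cite{mt07}, and was developed by Arbarello, Sacc{\`a}, and Ferretti~\cite{asf15} and by Matteini~\cite{matteini16}. Brakkee, Camere, Grossi, Pertusi, Sacc{\`a}, and Viktorova~\cite{bcgpsv} showed that it produces infinite series of irreducible symplectic varieties. Sawon and Shen~\cite{ss22} considered the linear system $|n\Delta|$, where $\Delta$ is the branch curve, and deformed the resulting {\em K3-del Pezzo system\/} to a compactification of the $\mathrm{Sp}(2n)$-Hitchin system of $\Delta$. They proposed this as a route to the P=W conjecture, and pointed out that the first step would be to understand the compact side.

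Very little is known about the cohomology of these compact varieties. In general they have no symplectic resolution, and there is no deformation to a Hilbert scheme from which their Betti numbers could be read off. The calculations that we know of treat individual examples, mostly in dimensions four and six~\cite{mt07,menet15,matteini16}; see also Kong and Sawon~\cite{ks26} for a fourfold coming from an Enriques surface.

In this article we give a formula that applies in arbitrarily large dimension. For a Lagrangian fibration $\cP\rightarrow B$ write
$$p^{i,j}=\dim\Gr_i\,\IH^{i+j}(\cP,\Q),$$
where $\Gr_i$ refers to the perverse filtration, and write $h^{i,j}$ for the Hodge numbers of $\IH^{\bullet}(\cP,\Q)$ when $\cP$ is compact.

\begin{thm}
\label{intro}
\begin{enumerate}[(a)]
\item Let $\cP\rightarrow|n\Delta|\cong\P^N$ be the K3-del Pezzo system of a del Pezzo surface of degree $d$. Put $m=2n$ if $d\geq 3$ and $m=2n-2$ if $d\leq 2$, and let
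$$F=\prod_{k\ \mathrm{odd}}\frac{1}{(1-u^{k+1}v^{k-1})(1-u^kv^k)^{12+d}(1-u^{k-1}v^{k+1})}\prod_{k\ \mathrm{even}}\frac{1}{(1-u^kv^k)^{10-d}},$$
where $k$ runs over positive integers. For every $i<m$ and every $j$, the number $p^{i,j}$ is the coefficient of $u^iv^j$ in $(1-v^{2(N-i+1)})F$. For $i+j<m$, both $h^{i,j}$ and $p^{i,j}$ equal the coefficient of $u^iv^j$ in $F$.
\item Let $\cP$ be the $\mathrm{Sp}(2n)$-Hitchin system of any curve of genus $g\geq 2$, with $n\geq 2$. For every $i\leq 4n/5$ and every $j$, the number $p^{i,j}$ is the coefficient of $u^iv^j$ in
$$\prod_{k\ \mathrm{even}}\frac{(1+u^kv^{k-1})^{2g}}{(1-u^kv^{k-2})(1-u^kv^k)}.$$
\end{enumerate}
\end{thm}

The full statement, Theorem~\ref{main}, identifies the Hodge structures. It applies to every anti-symplectic involution of a K3 surface with non-empty fixed locus, and to every sufficiently positive linear system. The equality $p^{i,j}=h^{i,j}$ is the numerical P=W identity for compact Lagrangian fibrations. It was proved by Shen and Yin~\cite{sy22} for smooth varieties and by Felisetti, Shen, and Yin~\cite{fsy22} for varieties with a symplectic resolution. We obtain it for K3-del Pezzo systems only in the stated range: our method does not reach the middle rows of the diamond. Nor do we study weight filtrations on character varieties, for which see Su~\cite{su26} in the case of punctured curves.

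For Jacobian fibrations there is an established method for such calculations. The Macdonald formula of Maulik and Yun~\cite{my14} and Migliorini and Shende~\cite{ms13} expresses the perverse filtration in terms of relative Hilbert schemes of the curves, and these are projective bundles over Hilbert schemes of the surface. Pi, Shen, Si, and Zhang~\cite{pssz} used relative Hilbert schemes to prove an asymptotic product formula for one-dimensional sheaves on del Pezzo surfaces. Theirs is the closest earlier result, and we follow the same overall plan.

Our main task is to find a Macdonald formula for Prym varieties. The double cover defines a rank one local system on the Hilbert scheme of $k$ points of $T-\Delta$. Extending it by zero gives the wrong answer as soon as a curve is tangent to $\Delta$. We show that the right coefficients are given by its intersection complex $\theta_k$ on the Hilbert scheme of the {\em surface\/} $T$. We never compute the stalks of $\theta_k$. Instead we identify it locally with a sheaf that is its own Fourier transform. This gives a functional equation for a zeta function of each singularity, by an adaptation of Yun's argument for the zeta function of an order~\cite{yun13}, and the functional equation rules out unwanted summands in the decomposition theorem. The idea of excluding such summands by their weights comes from~\cite{ms13}.

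The paper is organized as follows. In Section~2 we recall the two kinds of Prym fibrations and study their supports. In Section~3 we introduce $\theta_k$ and prove a G{\"o}ttsche formula for its cohomology. In Section~4 we prove the functional equation and the Macdonald formula, and deduce Theorem~\ref{intro}.

\section{Prym fibrations}

\subsection{The two systems}

Let $S$ be a smooth symplectic surface with an anti-symplectic involution $\sigma$, and let $\pi:S\rightarrow T$ be the quotient. We assume that the branch curve $\Delta\subset T$ is not empty. For a curve $D\subset T$ we write $C=\pi^{-1}D$. We consider two cases.

\begin{itemize}
\item[(K)] $S$ is a K3 surface, so that $T$ is rational, and $B=|L|$ for a very ample line bundle $L$ on $T$. Let $\M$ be the moduli space of $\pi^*L$-semistable sheaves on $S$ with Mukai vector $(0,\pi^*L,-L^2)$. It carries the symplectic involution
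$$\tau:\mathcal{F}\longmapsto\mathcal{E}xt^1_S(\sigma^*\mathcal{F},\pi^*L^{-1});$$
see~\cite{asf15,ss22,bcgpsv}. Let $\overline{\cP}$ be the irreducible component of $\mathrm{Fix}(\tau)$ containing the sheaves $\O_C$ for smooth $C$, and let $\cP$ be its normalization. The K3-del Pezzo systems are obtained for $T$ del Pezzo and $L=\O(n\Delta)$.
\item[(H)] $S$ and $T$ are the total spaces of $K_{\Sigma}$ and $K^2_{\Sigma}$ over a curve $\Sigma$ of genus $g\geq 2$, and $\Delta$ is the zero section. The base $B=\bigoplus_{a=1}^n\H^0(K_{\Sigma}^{2a})$ parametrizes the curves $y^n+s_1y^{n-1}+\cdots+s_n=0$ in $T$, and $\cP$ is the moduli space of semistable $\mathrm{Sp}(2n)$-Higgs bundles. We assume $n\geq 2$.
\end{itemize}

In both cases we have a projective Lagrangian fibration $h:\cP\rightarrow B$. Put $N=\dim B$. Over the locus where $D$ is smooth and transverse to $\Delta$, the fibre is $\mathrm{Prym}(C/D)$, and the anti-invariant parts $\H^1(C,\Q)^-$ form a variation of Hodge structure $\V$ of rank $2N$.

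We normalize intersection complexes so that the generic local system is in degree zero. At a general point of a subvariety of codimension $c>0$ their stalks then lie in degrees less than $c$. The decomposition theorem~\cite{bbd,saito90} gives
$$Rh_*\IC_{\cP}\cong\bigoplus_i\cR_i[-i]$$
with each $\cR_i[N]$ semisimple and perverse, and $\Gr_i\,\IH^{i+j}(\cP)=\H^j(B,\cR_i)$. By a {\em support\/} of a semisimple complex we mean the support of one of its simple summands.

\subsection{Supports}

\begin{lemma}
\label{bound}
Every support of $\cR_i$ has codimension at most $i$.
\end{lemma}

\begin{proof}
By relative hard Lefschetz, a support of $\cR_i$ of codimension $c$ is also a support of $\cR_{2N-i}$, and so contributes to $R^{2N-i+c}h_*\IC_{\cP}$. It therefore suffices to show that $R^jh_*\IC_{\cP}=0$ for $j>2N$. In case (H) this is the cohomological bound in Theorem~A of de Cataldo, Fringuelli, Fernandez Herrero, and Mauri~\cite{dffm}.

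In case (K) we may work on $\overline{\cP}$, because the direct image of $\IC_{\cP}$ is $\IC_{\overline{\cP}}$. The space $\M$ is locally a quiver variety~\cite{as23}, and hence has symplectic singularities~\cite{bs21}. By Kaledin~\cite{kaledin06} it is a finite union of smooth symplectic leaves, whose forms are compatible with the holomorphic two-form $\omega$ on a resolution $\widetilde{\M}$.

The fibres of the support map $f:\M\rightarrow|\pi^*L|$ meet each leaf in an isotropic subvariety, by Matsushita's argument~\cite{matsushita00}. Namely, $R^2f_*\O_{\M}$ is torsion-free by Koll{\'a}r~\cite{kollar86}. The class of $\bar{\omega}$ in $\H^2(\widetilde{\M},\O)=\H^2(\M,\O)$ defines a section of this sheaf that vanishes generically, and hence everywhere. Therefore $\omega$ pulls back to zero on any smooth projective variety mapping to a fibre of $\widetilde{\M}\rightarrow|\pi^*L|$.

Let $W$ be a connected component of the fixed locus of $\tau$ in a leaf. It is smooth and symplectic. The Hamiltonian flows of local $\tau$-invariant functions preserve $\overline{\cP}$ and are locally transitive on $W$. So $\overline{\cP}$ is a union of such $W$, and the cohomology sheaves of $\IC_{\overline{\cP}}$ are locally constant on each of them. On $W$ they vanish in degrees greater than $2N-\dim W$. A fibre meets $W$ in dimension at most $\frac{1}{2}\dim W$, so this intersection has no compactly supported cohomology with coefficients in $\IC_{\overline{\cP}}$ above degree $2N$. The claim follows.
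\end{proof}

\begin{definition}
Let $B^{\circ}\subset B$ be the open set of integral curves $D\not\subset\Delta$ that meet $\Delta$ with odd intersection multiplicity at some point.
\end{definition}

For $D\in B^{\circ}$ the cover of normalizations $\widetilde{C}\rightarrow\widetilde{D}$ is ramified, so $C$ is integral. For $p\in D$, let $\delta_{D,p}$ be the usual delta invariant, $b_p$ the intersection multiplicity with $\Delta$, and $b'_p$ the number of branches at $p$ that meet $\Delta$ with odd multiplicity. Put
$$\delta_p=\delta_{D,p}+\tfrac{1}{2}(b_p-b_p'),\qquad\delta(D)=\sum_p\delta_p.$$
By the Hurwitz formula, $\delta(D)=N-\dim\mathrm{Prym}(\widetilde{C}/\widetilde{D})$.

\begin{lemma}
\label{full}
\begin{enumerate}[(a)]
\item If $D$ is a general point of an irreducible subvariety $Y\subset B^{\circ}$, then $\mathrm{codim}\,Y\geq\delta(D)$.
\item Over $B^{\circ}$ we have $\cR_i\cong\IC(\Lambda^i\V)$ for all $i$.
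\end{enumerate}
\end{lemma}

\begin{proof}
(a) A non-zero tangent vector to $Y$ at $D$ gives a non-zero section of $N_{C/S}\cong\omega_C$. This section is anti-invariant because $\sigma$ reverses the symplectic form. The geometric genus of $C$ is constant along $Y$ near $D$, so the section lies in the conductor~\cite{dh88}, that is, in $\H^0(\widetilde{C},\omega_{\widetilde{C}})$. Thus $\dim Y\leq N-\delta(D)$.

(b) A $\tau$-invariant rank one torsion-free sheaf on $C$ has a perfect $\sigma$-sesquilinear pairing with values in $\O_C$, unique up to a scalar. The pairing is Hermitian or skew-Hermitian, and the sign is locally constant in families. So the Hermitian sheaves form a smooth variety that is projective over $B^{\circ}$. We will see that its fibres are irreducible of dimension $N$, so it equals $h^{-1}(B^{\circ})$. In case (H) the same description is given by the spectral correspondence, after choosing a square root of $K_{\Sigma}$.

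The Hermitian line bundles form the group
$$G_D=\ker(\Nm:\mathrm{Pic}^0C\rightarrow\mathrm{Pic}^0D)$$
of dimension $N$. We first show that it is dense in the fibre. Near a fixed point choose coordinates $(x,w)$ with $\sigma(x,w)=(x,-w)$, such that $C$ is given by an even Weierstrass polynomial in $w$ of degree $2r$. Taking the coefficient of $w^{2r-1}$ turns a Hermitian pairing into a symplectic form over $\C[[x]]$, for which $w$ is a regular semisimple element of $\mathfrak{sp}_{2r}$. The Hermitian modifications of a given sheaf at this point form the affine Springer fibre of $w$, and the locally free ones form its regular locus. At a pair of points exchanged by $\sigma$ we get an affine Springer fibre for a general linear group in the same way. The regular locus of an affine Springer fibre is dense (\cite[\S\S 3.10, 4.16]{ngo10}; see also~\cite{yun17}). Applying this at each singular point shows that $G_D$ is dense.

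Next we show that $G_D$ is connected, or equivalently that $\Nm$ is surjective on fundamental groups. Let $D'$ be the smooth locus of $D-\Delta$ and let $C'$ be its preimage. The Abel map induces the natural surjection
$$\H_1(D',\Z)\cong\H^1_c(D',\Z)\longrightarrow\H^1(D,\Z)=\pi_1(\mathrm{Pic}^0D),$$
which kills the link of each point of $D-D'$. The image of $\H_1(C',\Z)$ has index two in $\H_1(D',\Z)$, and does not contain the link of a point with $b_p$ odd. So this image surjects onto $\pi_1(\mathrm{Pic}^0D)$. The Abel maps are compatible with the norm, and connectedness follows.

The groups $G_D$ form a smooth quasi-projective group scheme over $B^{\circ}$. It acts on $h^{-1}(B^{\circ})$ with affine stabilizers, because a line bundle that stabilizes a sheaf becomes trivial on $\widetilde{C}$. Its Tate module is polarizable~\cite{af24}. The affine part of $G_D$ has dimension $\delta(D)$, so by (a) we have a $\delta$-regular weak abelian fibration. Ng{\^o}'s support theorem~\cite{ngo10,drs21} says that each support of such a fibration is the support of a direct summand of $R^{2N}h_*\Q$. This sheaf is constant of rank one, by the last two paragraphs. Hence all summands have full support.
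\end{proof}

\subsection{The stable range}

\begin{definition}
An integer $i\geq 0$ is {\rm stable} if every subscheme of $T$ of length $i$ imposes $i$ independent conditions on $B$, and $B-B^{\circ}$ has codimension greater than $i$.
\end{definition}

Recall that $L$ is $m$-very ample if every subscheme of length $m+1$ imposes independent conditions on $\H^0(L)$.

\begin{lemma}
\label{range}
In case (K), suppose that $L$ is $m$-very ample, that $L.\Delta\geq 2m$, and that $D_1.D_2\geq m$ whenever $D_1+D_2\in|L|$ with $D_1$ and $D_2$ effective and non-zero. Then every $i<m$ is stable. For K3-del Pezzo systems these hypotheses hold with $m$ as in Theorem~\ref{intro}. In case (H) every $i\leq 4n/5$ is stable.
\end{lemma}

\begin{proof}
In case (K), the non-integral curves come from finitely many multiplication maps $\H^0(L_1)\times\H^0(L_2)\rightarrow\H^0(L)$. The image of the differential of such a map consists of sections vanishing on $D_1\cap D_2$, which contains a subscheme of length $m$. So these curves have codimension at least $m$, as do curves containing a component of $\Delta$. For the remaining curves outside $B^{\circ}$, the equation restricts on $\Delta$ to $t^2$, where $t$ is a section of one of the finitely many square roots of $L|_{\Delta}$. At a general point of a component of this locus, the tangent vectors vanish on the divisor of $t$. This has degree $\frac{1}{2}L.\Delta\geq m$, so again the codimension is at least $m$.

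Now let $T$ be del Pezzo and $L=-2nK_T$. If $d\geq 3$ then $-K_T$ is very ample, so $L$ is $2n$-very ample. If $d\leq 2$ then $L$ is $(2n-2)$-very ample by Di Rocco~\cite{dirocco96}. We have $L.\Delta=4nd$. In a decomposition we may assume that $e=-K_T.D_1$ satisfies $1\leq e\leq nd$, and the Hodge index theorem gives
$$D_1.D_2=2ne-D_1^2\geq e(2n-e/d)\geq 2n-1/d.$$

In case (H) we have $N=(2n^2+n)(g-1)$. The curves that split into factors of degrees $a$ and $n-a$ therefore have codimension at least $4a(n-a)(g-1)$. Those for which $s_n$ is a square have codimension $2n(g-1)$. Both numbers are at least $2n$. If $Z$ has length $i\leq 4n/5$, then $\O_Z$ is generated over $\O_{\Sigma}$ by $1,y,\ldots,y^{i-1}$ and is annihilated by $\O_{\Sigma}(-E)$ for an effective divisor $E$ of degree $i$. So $Z$ imposes independent conditions if $\H^1(K_{\Sigma}^{2a}(-E))=0$ for all $a>n-i$. This holds because $4(n-i)+2>i$.
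\end{proof}

\section{Hilbert schemes with twisted coefficients}

Let $\eta$ be the rank one local system on $T-\Delta$ defined by the double cover. Then $\eta^{\boxtimes k}$ descends to a local system $\eta^{(k)}$ on the symmetric product, which we pull back to the Hilbert scheme $(T-\Delta)^{[k]}$. Where $S$ is given by $w^2=y$, this is the local system of square roots of the function $Z\mapsto\det(y\,|\,\O_Z)$.

\begin{definition}
Let $\theta_k$ be the intersection complex of this local system on $T^{[k]}$.
\end{definition}

Near a disjoint union of subschemes, $\theta_k$ is {\'e}tale locally the external product of the complexes attached to the pieces. The definition also makes sense with $\ell$-adic coefficients, and Sections~3.1 and~3.2 apply over $\kk=\C$ or over a finite field $\kk=\F_q$ with $q\equiv 1\pmod 4$.

\subsection{A local model}

On the space $\gl_b\times\A^b$ of pairs consisting of a matrix and a vector, consider the polynomial
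$$\Omega(A,v)=\det(v,Av,\ldots,A^{b-1}v).$$
Let $\Theta$ be the intersection complex of the local system of square roots of $\Omega$. Note that $\Omega(gAg^{-1},gv)=\det(g)\Omega(A,v)$, and that $\Omega$ is unchanged when a scalar is added to $A$.

Fix $p\in\Delta$ and formal coordinates $(x,y)$ at $p$ in which $S$ is given by $w^2=y$. Put $O=\kk[[y]]$. Let $f\in O[x]$ be monic of degree $b$ with $f\equiv x^b\bmod y$, and put $R=O[x]/(f)$. The coefficient of $x^{b-1}$ defines an isomorphism of $R$-modules $R\cong\mathrm{Hom}_O(R,O)$.

Let $I\subset R$ be the ideal of a subscheme $Z$ of length $k$. Then
$$M=\mathrm{Hom}_R(I,R)\cong\mathrm{Hom}_O(I,O)$$
is a free $O$-module containing $R$ with colength $k$. Choose a basis of $M$ such that
\begin{equation}
\label{basis}
1\wedge x\wedge\cdots\wedge x^{b-1}=y^k\,e_1\wedge\cdots\wedge e_b.
\end{equation}
In this basis let $X$ be the matrix of $x$ and let $s$ be the vector $1\in M$. Let $(A,v)$ be the reduction of $(X,s)$ modulo $y$.

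\begin{lemma}
\label{model}
The stalk of $\theta_k$ at $Z$ is isomorphic to the stalk of $\Theta$ at $(A,v)$. Over a finite field the isomorphism respects Frobenius.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an Artin local $\kk$-algebra and let $(X',s')$ be a lift of $(X,s)$ to $\Lambda[[y]]$. Setting $y=0$ gives a deformation of $(A,v)$, and every deformation arises in this way.

The lift also gives a deformation of $Z$. Let $f'$ be the characteristic polynomial of $X'$ and put $R'=\Lambda[[y]][x]/(f')$. The map $R'\rightarrow\Lambda[[y]]^b$ defined by $s'$ has determinant $\Omega(X',s')$. By~(\ref{basis}) and Weierstrass preparation this equals $uP$, where $P$ is a monic polynomial lifting $y^k$ and $u$ is a unit lifting $1$. The cokernel of the dual map is a quotient $\O_{Z'}$ of $R'$. It is free of rank $k$ over $\Lambda$, and $y$ acts on it with characteristic polynomial $P$. Hence
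\begin{equation}
\label{compare}
\Omega(X',s')|_{y=0}=(-1)^ku(0)\det(y\,|\,\O_{Z'}).
\end{equation}

Every first order deformation $Z'$ arises in this way. Indeed, $\O_Z$ is generated over $O$ by $1,\ldots,x^{b-1}$, so $f$ lifts to a monic polynomial $f'$ vanishing on $Z'$. The ideal of $Z'$ in $R'$ is then free over $\Lambda[[y]]$, and we take its dual and lift the basis.

Choose a finite-dimensional linear family of lifts whose tangent space surjects onto the tangent spaces of both $T^{[k]}$ and $\gl_b\times\A^b$. We obtain a formal disc with smooth maps to these two varieties, satisfying~(\ref{compare}). By Artin approximation we may replace the disc by a smooth pointed variety. The unit $(-1)^ku(0)$ is a square in its henselian local ring, so the two local systems have isomorphic pullbacks there. The lemma follows because intersection complexes commute with smooth pullback.
\end{proof}

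For $b=1$ we have $\Omega=v$, and $\Theta$ is an extension by zero. So $\theta_k$ vanishes at any subscheme that meets $\Delta$ and lies on a smooth curve transverse to $\Delta$.

\subsection{Punctual Hilbert schemes}

\begin{lemma}
\label{punctual}
Let $k\geq 1$, and let $Y$ be a closed subvariety of the punctual Hilbert scheme of length $k$ subschemes supported at a point $p\in T$. Then $\H^j(Y,\theta_k)=0$ for $j>2k-2$.
\end{lemma}

\begin{proof}
For $p\notin\Delta$ this holds because the punctual Hilbert scheme has dimension $k-1$. Suppose $p\in\Delta$. For $Z$ supported at $p$, the kernel $\cT_Z$ of $y$ on $\O_Z$ is a $\kk[[x]]$-module of finite length. Let $H_{k,\lambda}$ be the locus where its Jordan type is the partition $\lambda$, and put $n(\lambda)=\sum(i-1)\lambda_i$. We claim that
\begin{enumerate}[(i)]
\item on $H_{k,\lambda}$ the stalks of $\theta_k$ vanish in degrees greater than $2|\lambda|+2n(\lambda)-2$,
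\item $\dim H_{k,\lambda}\leq k-|\lambda|-n(\lambda)$.
\end{enumerate}
Together these show that $\H^j_c(Y\cap H_{k,\lambda},\theta_k)=0$ for $j>2k-2$, which proves the lemma.

For (i), note that $\O_Z/y\O_Z$ has length $b=|\lambda|$. So the ideal $I_Z\subset\kk[[x,y]]$ contains a polynomial $f$ of degree $b$ as in Section~3.1, and $I_Z\subset(f,y)$. In $R$ we then have $I=yI'$ with $I'=(I:y)$. It follows that $v=0$ and that $I/yI\cong I'/I=\cT_Z$. Thus $A$ is nilpotent of type $\lambda$. The cohomology sheaves of $\Theta$ are locally constant along the set of pairs $(gAg^{-1}+c,0)$, with $g$ invertible and $c$ scalar. The centralizer of $A$ has dimension $b+2n(\lambda)$, so this set has codimension $2b+2n(\lambda)-1$. Now (i) follows from Lemma~\ref{model} and the support condition for $\Theta$.

For (ii), since the loci are defined over $\Z$, it suffices to show that $H_{k,\lambda}$ has $O(q^{k-|\lambda|-n(\lambda)})$ points over $\F_q$. We use induction on $k$, starting from the empty subscheme. Let $Z'$ be the subscheme with ideal $J=(I_Z:y)$. It has length $k-|\lambda|$; let $\mu$ be its type. We fix $Z'$ and count the possible $Z$.

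We have $yJ\subset I_Z\subset J$ and $J/yJ\cong\kk[[x]]\oplus\cT_{Z'}$. The submodule $I_Z/yJ$ is isomorphic to the image of $I_Z$ in $\kk[[x]]$, so it is free of rank one. It therefore has a unique generator of the form $(x^r,t)$, with $r=|\lambda|-|\mu|$ and $t\in\cT_{Z'}$. The quotient $\cT_Z=J/I_Z$ is the extension of $\kk[[x]]/(x^r)$ by $\cT_{Z'}$ whose class in $\mathrm{Ext}^1=\cT_{Z'}/x^r\cT_{Z'}$ is, up to sign, that of $t$. By Riedtmann's formula~\cite{riedtmann94}, the proportion of classes with middle term of type $\lambda$ is
$$g^{\lambda}_{(r)\mu}(q)\,\frac{a_{(r)}(q)\,a_{\mu}(q)}{a_{\lambda}(q)}.$$
Here $g^{\lambda}_{(r)\mu}$ is a Hall polynomial, of degree at most $n(\lambda)-n(\mu)$, and $a_{\lambda}$ counts automorphisms and has degree $|\lambda|+2n(\lambda)$; see~\cite[Chapter~II]{macdonald95}. So the proportion is $O(q^{n(\mu)-n(\lambda)})$, and there are $O(q^{|\mu|+n(\mu)-n(\lambda)})$ choices of $Z$. By induction there are $O(q^{k-|\lambda|-|\mu|-n(\mu)})$ choices of $Z'$. Multiplying gives (ii).
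\end{proof}

\begin{remark}
Closely related stratifications describe the symplectic leaves of Hilbert schemes of Poisson surfaces; see Matviichuk, Pym, and Schedler~\cite{mps}. The estimate (ii) is what one expects if $H_{k,\lambda}$ is isotropic in a leaf for the bivector $y\,\partial_x\wedge\partial_y$.
\end{remark}

\subsection{A G{\"o}ttsche formula}

We will use the following consequence of Verdier duality and the decomposition theorem. Let $\varphi$ be a projective morphism from a smooth variety of dimension $e$, and let $\theta$ be the intersection complex of a rank one local system with monodromy $\pm 1$.
\begin{itemize}
\item[$(*)$] If $Y$ is a support of $R\varphi_*\theta$, then the summands with support $Y$ have non-zero stalk at a general point of $Y$ in some degree at least $e-\dim Y$.
\end{itemize}

\begin{thm}
\label{goettsche}
Put $U_k=\H^{\bullet}(S,\Q)^-$ for odd $k$ and $U_k=\H^{\bullet}(T,\Q)$ for even $k$. There is an isomorphism of Hodge structures, respecting the cohomological degree and the power of $t$,
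$$\bigoplus_{k\geq 0}\H^{\bullet}(T^{[k]},\theta_k)\,t^k\cong\mathrm{Sym}\Big(\bigoplus_{k\geq 1}U_k[2-2k](1-k)\,t^k\Big),$$
where $\mathrm{Sym}$ is the graded symmetric algebra.
\end{thm}

\begin{proof}
Let $\varphi:T^{[k]}\rightarrow T^{(k)}$ be the Hilbert-Chow morphism. By Lemma~\ref{punctual} and the K{\"u}nneth formula, the stalk of $R\varphi_*\theta_k$ at a cycle with $s$ distinct points lies in degrees at most $2k-2s$. A family of such cycles that all meet $\Delta$ has dimension at most $2s-1$. So by $(*)$ no support consists entirely of cycles meeting $\Delta$. The complex $R\varphi_*\theta_k$ is therefore determined by its restriction to $(T-\Delta)^{(k)}$.

On this open set we tensor the decomposition of G{\"o}ttsche and Soergel~\cite{gs93} with $\eta^{(k)}$; compare Nieper-Wisskirchen~\cite{nw09}. We get one summand for each way of writing $k=\sum ja_j$. It is the direct image of $\boxtimes_j(\eta^{\otimes j})^{(a_j)}$ under the finite map from $\prod_j(T-\Delta)^{(a_j)}$, shifted by $[-2c]$ and twisted by $(-c)$, where $c=\sum(j-1)a_j$. The intersection cohomology of $T^{(a)}$ with coefficients in $(\eta^{\otimes j})^{(a)}$ is the $a$th symmetric power of $\IH^{\bullet}(T,\eta^{\otimes j})=U_j$. Adding up the summands gives the formula.
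\end{proof}

\section{The Macdonald formula}

\subsection{A functional equation}

In this subsection we work over $\F_q$ with $q\equiv 1\pmod 4$. Let $\chi$ be the quadratic character of $\F_q$, let $\psi$ be a non-trivial additive character, and let $G=\sum\chi(a)\psi(a)$ be the Gauss sum. We write $\Theta(A,v)$ and $\theta(Z)$ for the traces of Frobenius on stalks. Note that $\Theta(gAg^{-1},gv)=\chi(\det g)\Theta(A,v)$.

\begin{lemma}
\label{fourier}
For all $A\in\gl_b(\F_q)$ and $\xi\in\F_q^b$ we have
$$\sum_{v\in\F_q^b}\Theta(A,v)\,\psi(\xi\cdot v)=G^b\,\Theta(A^t,\xi).$$
\end{lemma}

\begin{proof}
The $\ell$-adic Fourier transform on a vector bundle preserves simple perverse sheaves~\cite{laumon87}. So, up to a common shift, both sides are trace functions of geometrically simple perverse sheaves on $\gl_b\times\A^b$. By the Chebotarev theorem it suffices to check the identity, over all finite extensions, on the open set where $A$ has distinct eigenvalues.

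On this set $\Omega$ is {\'e}tale locally a product of $b$ independent linear forms in $v$, so $\Theta$ is an extension by zero and $\Theta(A,v)=\chi(\Omega(A,v))$. Choose a cyclic vector $v_0$ and write $v=av_0$, with $a$ in the {\'e}tale algebra $\F_q[A]$. Then $\Omega(A,v)=\Nm(a)\Omega(A,v_0)$, and $\xi\cdot v=\Tr(ca)$ for some $c\in\F_q[A]$. The Hasse-Davenport relation and Stickelberger's theorem on discriminants give
$$\sum_a\chi(\Nm\,a)\,\psi(\Tr\,ca)=\chi\big(\Nm(c)\,\mathrm{disc}\,A\big)\,G^b.$$
It remains to observe that
$$\Omega(A^t,\xi)\,\Omega(A,v_0)=\det\big(\Tr(cA^{i+j})\big)_{0\leq i,j<b}=\Nm(c)\,\mathrm{disc}\,A.$$
\end{proof}

Let $D\subset T$ be a reduced curve with no component in $\Delta$, and let $p\in D$ be a rational point. Assume that the characteristic is greater than $b_p$ and greater than the multiplicity of $D$ at $p$. Define
$$\zeta_p(t)=\sum_{Z}\theta(Z)\,t^{\mathrm{length}\,Z},$$
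where $Z$ runs over the finite subschemes of $D$ that are defined over $\F_q$ and supported at $p$, including the empty one.

\begin{lemma}
\label{functional}
We can write $\zeta_p(t)=L_p(t)Q_p(t)$, where $L_p$ is a product of factors $(1\pm t^r)^{-1}$, at most one for each branch, and $Q_p=\sum c_lt^l$ is a polynomial of degree $2\delta_p$ whose coefficients satisfy
$$|c_{2\delta_p-l}|=q^{\delta_p-l}\,|c_l|.$$
\end{lemma}

\begin{proof}
If $p\notin\Delta$ then $\zeta_p(\pm t)$ counts the ideals of finite colength in the local ring, and the statement is the local functional equation in~\cite{yun13}. Suppose that $p\in\Delta$. We follow Yun's use of Tate's thesis, with $\Theta$ as the test function.

Write the completed local ring of $D$ as $R=O[x]/(f)$, with $f$ of degree $b=b_p$ as in Section~3.1. Then $E=R[1/y]$ is a product of separable extensions of $\F_q((y))$. For $e\in E^{\times}$ write $\Nm(e)=y^{\nu(e)}u$ with $u\in O^{\times}$, and put $\kappa(e)=\chi(u(0))$. The quadratic character $\kappa$ is tame. It is ramified exactly on the factors of $E$ with odd ramification index, that is, on the branches that meet $\Delta$ with odd multiplicity. Let $L_p(t)$ be its local $L$-factor, with $t=q^{-s}$.

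For a fractional $R$-ideal $M\subset E$ let $k(M)\in\Z$ be its length relative to $R$. Choose a basis satisfying~(\ref{basis}) with $k=k(M)$, and let $A$ be the matrix of $x$ on $M/yM$. Define a function on $E$ by
$$\phi_M(e)=\Theta(A,e\bmod yM)\quad\mbox{for }e\in M,\qquad\phi_M(e)=0\quad\mbox{otherwise}.$$
It does not depend on the basis, and $\phi_{e^{-1}M}(1)=\kappa(e)\phi_M(e)$. Also $k(e^{-1}M)=k(M)+\nu(e)$. Because $R$ is Gorenstein, $M\mapsto M^{\vee}=(R:M)$ is an involution on fractional ideals, and it matches those containing $1$ with the ideals of finite colength in $R$. So Lemma~\ref{model} gives
\begin{equation}
\label{integral}
\zeta_p(t)=\sum_M\phi_M(1)\,t^{k(M)}=\sum_{[M]}\frac{t^{k(M)}}{\mathrm{vol}(\mathrm{Aut}\,M)}\,Z(\phi_M,t).
\end{equation}
The last sum is over the finitely many $E^{\times}$-orbits of fractional ideals, and
$$Z(\phi,t)=\int_{E^{\times}}\phi(e)\,\kappa(e)\,t^{\nu(e)}\,d^{\times}e$$
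is a Tate integral. Each $Z(\phi,t)/L_p(t)$ is a Laurent polynomial~\cite{tate67}. Hence $Q_p=\zeta_p/L_p$ is a polynomial with constant term $1$.

Let $\Psi(e)$ be the value of $\psi$ on the coefficient of $x^{b-1}y^0$ in $e$, written as a polynomial in $x$ of degree less than $b$. For the pairing $\Psi(ee')$ the annihilator of $M$ is $yM^{\vee}$. So the self-dual measure gives $yM$ the volume $q^{k(M)-b/2}$. The dual basis of $M^{\vee}$ satisfies~(\ref{basis}) up to sign, with $k(M^{\vee})=-k(M)$, and in it $x$ acts modulo $y$ by $A^t$. Since $\chi(-1)=1$, Lemma~\ref{fourier} gives
$$\widehat{\phi}_M=\gamma\,q^{k(M)}\phi_{M^{\vee}},\qquad\gamma=(G/\sqrt{q})^b.$$
The constant $\gamma$ has absolute value $1$ and is the same for every $M$.

Tate's local functional equation reads
$$\frac{Z(\widehat{\phi},1/qt)}{L_p(1/qt)}=\epsilon\,(\sqrt{q}\,t)^{a}\,\frac{Z(\phi,t)}{L_p(t)},\qquad|\epsilon|=1.$$
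Here $a$ is the colength in the maximal order $\widetilde{R}$ of the conductor of $\kappa$, minus the colength of the annihilator $y\widetilde{R}^{\vee}$ of $\widetilde{R}$. Thus $a=b_p'-(b_p+2\delta_{D,p})=-2\delta_p$. Now replace $t$ by $1/qt$ and $M$ by $M^{\vee}$ in~(\ref{integral}), and use $\mathrm{Aut}\,M^{\vee}=\mathrm{Aut}\,M$. We obtain
$$Q_p(1/qt)=\gamma^{-1}\epsilon\,(qt^2)^{-\delta_p}\,Q_p(t),$$
and comparing coefficients proves the lemma.
\end{proof}

\begin{lemma}
\label{trace}
Let $D\not\subset\Delta$ be a projective, geometrically integral curve in $T$ over a finite field of sufficiently large characteristic, meeting $\Delta$ with odd multiplicity at some point. Put $e=\max(0,\delta(D)-2)$. For fixed $k$, as $\F_q$ runs over the extensions of a suitable finite field,
$$\sum_{Z\in D^{[k]}(\F_q)}\theta(Z)=O\big(q^{(k+e)/2}\big).$$
\end{lemma}

\begin{proof}
Let $D'$ be the smooth locus of $D-\Delta$, and extend the field so that the points of $D-D'$ are rational. The generating series of the sums in the statement is
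$$\det\big(1-t\,\mathrm{Frob}\,|\,\H^1_c(D',\eta)\big)\prod_{p\in D-D'}\zeta_p(t).$$
There is no denominator because $D'$ is affine and $\eta$ is geometrically non-trivial on it. In the first factor the coefficient of $t^l$ is $O(q^{l/2})$.

The complex $\theta_l$ is pure of weight zero, so its $j$th cohomology on a projective subvariety has weights at most $j$. By Lemma~\ref{punctual}, the coefficient of $t^l$ in $\zeta_p$ is $O(q^{l-1})$ for $l\geq 1$. The same is then true for $Q_p$. Putting $e_p=\max(0,\delta_p-2)$, we get $c_l=O(q^{(l+e_p)/2})$ for $0\leq l\leq\delta_p$. Lemma~\ref{functional} extends this estimate to all $l$. It then also holds for the coefficients of $\zeta_p=L_pQ_p$. The lemma follows because $\sum e_p\leq e$.
\end{proof}

\subsection{Relative Hilbert schemes}

We return to the complex numbers. Let $\cD^{[k]}\subset B\times T^{[k]}$ be the relative Hilbert scheme, consisting of the pairs $(D,Z)$ with $Z\subset D$, and let
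$$B\stackrel{\alpha}{\longleftarrow}\cD^{[k]}\stackrel{\beta}{\longrightarrow}T^{[k]}$$
be the projections. If every subscheme of length $k$ imposes independent conditions on $B$, then $\beta$ is a $\P^{N-k}$-bundle in case (K) and an $\A^{N-k}$-bundle in case (H).

\begin{thm}
\label{macdonald}
Suppose that every subscheme of length $k$ imposes independent conditions on $B$, and put $\cK=R\alpha_*\beta^*\theta_k$. Then every support of $\cK$ has codimension at most $k$, and over $B^{\circ}$ we have
$$\cK\cong\IC(\Lambda^k\V)[-k]\cong\cR_k[-k].$$
\end{thm}

\begin{proof}
The variety $\cD^{[k]}$ is smooth of dimension $N+k$, and $\beta^*\theta_k$ is an intersection complex on it. So $\cK$ is pure and semisimple. By $(*)$, a support of codimension $c$ contributes to the stalk at its general point in some degree at least $k+c$.

For any $D\in B$, consider the map from $D^{[k]}$ to the symmetric product of $D_{\mathrm{red}}$. The cycles with $s$ distinct points form a set of dimension $s$. By Lemma~\ref{punctual} the direct image of $\theta_k$ lies in degrees at most $2k-2s$ on this set. Hence $\H^j(D^{[k]},\theta_k)=0$ for $j>2k$, and so $c\leq k$.

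If $D$ is smooth and transverse to $\Delta$, the observation after Lemma~\ref{model} gives
$$\H^{\bullet}(D^{[k]},\theta_k)=\H^{\bullet}_c\big((D-\Delta)^{(k)},\eta^{(k)}\big)=\Lambda^k\big(\H^1(C)^-\big)[-k].$$
So the part of $\cK$ with full support is $\IC(\Lambda^k\V)[-k]$.

Suppose that some other support meets $B^{\circ}$. Choose such a support $Y$ that is maximal under inclusion, and let $c\geq 1$ be its codimension. For general $D\in Y$ we have $c\geq\delta(D)$ by Lemma~\ref{full}, and hence
\begin{equation}
\label{strict}
c>\max(0,\delta(D)-2).
\end{equation}
Spread out the situation and specialize to a finite field of large characteristic, as in~\cite[\S 6]{bbd}, preserving the supports and the generic value of $\delta$ on $Y$. Let $D$ be a general closed point of $Y$.

The stalk of $\IC(\Lambda^k\V)[-k]$ at $D$ lies in degrees less than $k+c$. Let $j$ be the largest degree in which $\cK_D$ is non-zero. Then $j\geq k+c$, and by maximality the stalk in this degree comes only from summands with support $Y$. These are pure and lisse on $Y$ near $D$, so the stalk in degree $j$ is pure of weight $j$. In lower degrees all weights are less than $j$. Thus the eigenvalues of weight $j$ cannot cancel, and the trace of Frobenius on $\cK_D$ is not $o(q^{j/2})$ as the field grows. This contradicts Lemma~\ref{trace} and~(\ref{strict}).

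We have proved the first isomorphism, and the second is Lemma~\ref{full}. A pure Hodge module with strict support $B^{\circ}$ is determined by its generic variation of Hodge structure, so both isomorphisms hold for Hodge modules.
\end{proof}

\subsection{The cohomology of Prym fibrations}

We can now state the detailed form of Theorem~\ref{intro}.

\begin{thm}
\label{main}
For every stable $i$ there are isomorphisms of graded Hodge structures
$$\Gr_i\,\IH^{\bullet}(\cP)\cong\left\{\begin{array}{ll}\H^{\bullet}(T^{[i]},\theta_i)\otimes\H^{\bullet}(\P^{N-i}) & \mbox{in case (K),}\\[2pt] \H^{\bullet}(T^{[i]},\theta_i) & \mbox{in case (H),}\end{array}\right.$$
where $\H^{\bullet}(T^{[i]},\theta_i)$ is given by Theorem~\ref{goettsche}. In particular, Theorem~\ref{intro} holds. Its part (a) holds for any $(S,\sigma,L,m)$ satisfying the hypotheses of Lemma~\ref{range}, with $d=10-b_2(T)$.
\end{thm}

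\begin{proof}
Take $k=i$ in Theorem~\ref{macdonald}. By that theorem and Lemma~\ref{bound}, all supports of $\cK$ and of $\cR_i$ have codimension at most $i$. Since $i$ is stable they all meet $B^{\circ}$. Hence $\cK\cong\cR_i[-i]$ on the whole of $B$, and
$$\Gr_i\,\IH^{\bullet}(\cP)\cong\H^{\bullet}(\cD^{[i]},\beta^*\theta_i).$$
The isomorphisms follow because $\beta$ is a projective or an affine bundle.

To obtain the numbers $p^{i,j}$, note that a class of degree $a$ in $U_k$ gives a generator with $(i,j)=(k,k-2+a)$. In case (H) the involution is homotopic to the identity, so $U_k=0$ for odd $k$, while $U_k=\H^{\bullet}(\Sigma)$ for even $k$. This gives Theorem~\ref{intro}(b).

In case (K), for odd $k$ the space $U_k=\H^2(S)^-$ has Hodge numbers $(1,10+d,1)$. For even $k$ the space $U_k=\H^{\bullet}(T)$ is of Tate type with even Betti numbers $(1,10-d,1)$. The resulting series is
$$\prod_{k\ \mathrm{odd}}\frac{1}{(1-u^kv^k)^{12+d}}\prod_{k\ \mathrm{even}}\frac{1}{(1-u^kv^{k-2})(1-u^kv^k)^{10-d}(1-u^kv^{k+2})},$$
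which equals $(1-v^2)F$. The projective space contributes $(1-v^{2(N-i+1)})/(1-v^2)$, and the formula for $p^{i,j}$ follows.

Finally we count by Hodge type. Classes in $\Gr_i\,\IH^{\bullet}(\cP)$ and in $\H^{\bullet}(T^{[i]},\theta_i)$ have degree at least $i$, so in degrees less than $m$ only stable values of $i$ occur. Since $N\geq m$, we may also replace $\P^{N-i}$ by $\P^{\infty}$ in these degrees. Each odd $k$ gives one generator of type $(k+1,k-1)$, one of type $(k-1,k+1)$, and $10+d$ of type $(k,k)$. Each even $k$ gives one of type $(k-1,k-1)$, one of type $(k+1,k+1)$, and $10-d$ of type $(k,k)$. The hyperplane class has type $(1,1)$. Altogether there are $12+d$ generators of type $(k,k)$ for each odd $k$, and the generating series is again $F$.
\end{proof}

\begin{example}
For $m\geq 5$ the first intersection Betti numbers of a K3-del Pezzo system are
$$b_1=b_3=0,\qquad b_2=14+d,\qquad b_4=\binom{15+d}{2}+10-d.$$
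\end{example}

\begin{example}
As a check, take $T=\P^2$, a general sextic $\Delta$, and $L=\O(1)$. There are no tritangent lines, so $B^{\circ}=B$ and $i=0,1,2$ are all stable. Theorem~\ref{main} gives the rows
$$1+v^2+v^4,\qquad 21v+21v^3,\qquad 1+232v^2+v^4.$$
Here $\cP$ is a smooth fourfold deformation equivalent to the Hilbert scheme of two points on a K3 surface. These are the first three rows of its Hodge diamond, as~\cite{sy22} requires.
\end{example}

\begin{question}
What are the remaining rows? Two new effects appear outside the stable range. The projection $\beta$ stops being a bundle, and supports contained in $B-B^{\circ}$ can contribute, for instance the loci of curves everywhere tangent to $\Delta$. An answer would in particular require an extension of Theorem~\ref{macdonald} to non-reduced curves.
\end{question}

\end{document}
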